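\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bb}{\mathbf b}
\newcommand{\e}{\varepsilon}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Stabilization versus Chaos in a Parabolic-Elliptic Keller--Segel Model with Local Sensing: a Classification of Motilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large time behavior of the Neumann problem for $u_t=\Delta(\gamma(v)u)$, $-\Delta v+v=u$. Lyapunov functionals were known when $s\gamma(s)$ is non-decreasing and when $\gamma$ is an exponential. We determine all real analytic motilities for which bounded solutions approach steady states in every domain. They are those with $s\gamma(s)$ non-decreasing and those of the form $1/(ae^{\chi s}+d)$, for which we find a Lyapunov functional. For every other analytic motility and every $n\ge2$, there is a smooth bounded domain in $\R^n$ on which the system has infinitely many time-periodic solutions and positive topological entropy. If $\gamma$ decays like $s^{-k}$ with $k>1$, there is also a domain diffeomorphic to a ball with an orbitally asymptotically stable periodic solution.
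\end{abstract}

\section{Introduction}
A cell that measures a chemical signal with a single receptor cannot detect gradients. It can only adapt its speed to the local concentration. This mechanism, called local sensing, appears in the work of Keller and Segel \cite{KS}, and it was later combined with cell growth to explain stripe formation in bacterial colonies \cite{Fu}. Without growth, and for a rapidly diffusing signal, it leads to the problem
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta(\gamma(v)u),& x\in\Omega,\ t>0,\\
-\Delta v+v=u,& x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,& x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),& x\in\Omega.
\end{cases}
\end{equation}
Here $u$ is the cell density, $v$ is the signal concentration, $\Omega\subset\R^n$ is a smooth bounded domain with $n\ge2$, and $0\le u_0\in C(\overline\Omega)$ is not identically zero. We always assume that the motility satisfies
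\[
\mathrm{(A0)}:\qquad \gamma\in C^\infty((0,\infty)),\quad \gamma>0 .
\]

Classical solutions exist globally whenever $\gamma$ is bounded at infinity \cite{FJ,JL}. For $\gamma(s)=s^{-k}$, boundedness was proved in increasing ranges of $k$ in \cite{AY,Jiang,JL}, the last one being $k<n/(n-2)_+$. Much less is known about what a bounded solution does as $t\to\infty$. Under the condition
\[
\mathrm{(A1)}:\qquad \gamma(s)+s\gamma'(s)\ge0\quad\text{for all }s>0,
\]
the quantity $\int_\Omega uv$ is a Lyapunov functional. Ahn and Yoon \cite{AY} used it for $s^{-k}$ with $k\le1$, and Jiang \cite{Jiang} derived from it exponential convergence to the constant state. Related functionals exist for the fully parabolic system \cite{DLTW} and for nonlinear diffusion \cite{LT}. The second known case is $\gamma(s)=e^{-\chi s}$, where the free energy of the classical Keller--Segel system decreases \cite{FJ,JW,BLT}.

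When (A1) fails, patterns can form: for $s^{-k}$ with $1<k<(n+2)/(n-2)_+$, large domains carry non-constant steady states \cite{LNT,DLTW}. To our knowledge, it has been open for every non-exponential motility violating (A1) whether bounded solutions must approach steady states. A description of the dynamics for general $\gamma$ was considered out of reach in \cite{DLTW}. Irregular oscillations are familiar from simulations of chemotaxis with logistic growth \cite{PH}. But \eqref{P} has no cell kinetics and its steady states solve a variational equation, so one might expect it to be gradient-like.

We show that this expectation is correct only in exceptional cases, and we find all of them. Consider the conditions
\begin{align*}
\mathrm{(A2)}:&\qquad \gamma(s)=\frac1{ae^{\chi s}+d}\quad\text{with }a>0,\ \chi>0,\ d\ge-a;\\
\mathrm{(A3)}:&\qquad \lim_{s\to\infty}\frac{s\gamma'(s)}{\gamma(s)}=-k,\quad \lim_{s\to\infty}\frac{s^2\gamma''(s)}{\gamma(s)}=k(k+1)\quad\text{for some }k>1.
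\end{align*}
Condition (A2) includes the sigmoidal motility $1/(1+e^{\chi(s-s_0)})$. Condition (A3) includes $s^{-k}$, $(1+s)^{-k}$, $1/(1+s^k)$ and $s^{-k}/\log(1+s)$ with $k>1$.

\begin{theorem}\label{TH1}
Let $n\ge2$, and let $\gamma$ be positive and real analytic on $(0,\infty)$.
\begin{itemize}
\item[(i)] If $\gamma$ satisfies $\mathrm{(A1)}$ or $\mathrm{(A2)}$, then in every smooth bounded domain, every global bounded solution of \eqref{P} approaches the set of steady states in $L^\infty(\Omega)$ as $t\to\infty$. In the case $\mathrm{(A2)}$, a strict Lyapunov functional is
\begin{equation}\label{Lyap}
\mathcal F(u)=\int_\Omega u\log(u\gamma(v))+\frac\chi2\int_\Omega uv .
\end{equation}
\item[(ii)] Otherwise, there is a smooth bounded domain $\Omega\subset\R^n$ in which \eqref{P} has infinitely many non-stationary time-periodic positive solutions of the same mass, no two of which differ by a time shift. Moreover, the solution semiflow has positive topological entropy on a compact invariant subset of $C(\overline\Omega)$.
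\end{itemize}
\end{theorem}

For algebraically decaying motilities, analyticity is not needed and the oscillations can be made stable.

\begin{theorem}\label{TH2}
Let $n\ge2$, and let $\gamma$ satisfy $\mathrm{(A0)}$ and $\mathrm{(A3)}$. Then the conclusion of Theorem \ref{TH1}(ii) holds. In addition, there are a smooth solid of revolution $\Omega\subset\R^n$, diffeomorphic to a ball, and a non-stationary time-periodic positive solution $u^*$ of \eqref{P} with the following property. Let $\Gamma=\{u^*(t):t\in\R\}$. There are $C,\mu,\theta>0$ such that
\[
\operatorname{dist}_{L^\infty}(u(t),\Gamma)\le Ce^{-\mu t}\operatorname{dist}_{L^\infty}(u_0,\Gamma)^\theta,\qquad t\ge1,
\]
whenever $u_0$ has the mass of $u^*$ and is sufficiently close to $\Gamma$ in $L^\infty(\Omega)$.
\end{theorem}

\begin{remark}
For $\gamma(s)=s^{-k}$, bounded solutions approach steady states in every domain if and only if $k\le1$. Thus the range in \cite{AY,Jiang} is optimal for the existence of any strict Lyapunov functional valid in all domains. By the scaling $u\mapsto\lambda u(\lambda^{-k}t)$, the oscillations for $k>1$ occur at every mass, and an open set of initial data leads to bounded solutions that never settle.
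\end{remark}

\begin{remark}
The domains depend on $\gamma$ and are not convex. We make no claim about a prescribed domain such as a ball. The assertions on infinitely many periodic solutions and on entropy use a published computer-assisted theorem on a fixed third-order ODE \cite{Wil}. The existence of one periodic solution, hence the classification itself, and the stable solution of Theorem \ref{TH2} do not depend on it.
\end{remark}

We outline the proof. Part (i) rests on the computation of $d\mathcal F/dt$ and, for $d<0$, on a Hardy inequality supplied by the equation for $v$. For part (ii) we first replace $\Omega$ by a weighted graph. We attach a small subgraph at a degenerate steady state to a much larger vertex, which slowly exchanges mass with a reservoir. The two parts act on each other through two coefficients $a_1$ and $a_2$. These are proportional under (A2), but for every motility in (ii) they can be given opposite signs. This produces a Hopf bifurcation and, with two copies of the subgraph, a triple zero eigenvalue. We then realize the graph by small chambers joined by narrow necks.

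Several ingredients have precedents. The reduction of semilinear systems in dumbbell domains to ODEs goes back to Hale and Vegas \cite{HV} and Morita \cite{Mor}, and the realization of graph Laplacians to Colin de Verdi\`ere \cite{CdV}. The passage from a triple zero eigenvalue to Shilnikov chaos follows Ib\'a\~nez and Rodr\'iguez \cite{IR}. Our problem is quasilinear, and we treat its singular limit by means of the key identity of Fujie and Jiang \cite{FJ}.

Section 2 collects known results. Section 3 proves Theorem \ref{TH1}(i). Section 4 constructs oscillations on graphs, and Section 5 transfers them to Euclidean domains.

\section{Preliminaries}
We write $f=1/\gamma$, $\varphi=\gamma(v)u$, and $A=I-\Delta$ with the Neumann condition.

\begin{theorem}[{\cite[Theorem 1.1 and Section 2]{JL}}]\label{glob}
Let $\gamma$ satisfy $\mathrm{(A0)}$ and be bounded on $[1,\infty)$. Then \eqref{P} has a unique global non-negative classical solution. Its mass $\int_\Omega u$ is conserved, and $v\ge v_*$ for some $v_*>0$ depending only on $\Omega$ and the mass.
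\end{theorem}

When only bounded solutions are considered, the behavior of $\gamma$ at infinity is irrelevant. Applying $A^{-1}$ to the first equation gives the key identity of \cite{FJ}, and the chain rule gives an equation for $\varphi$:
\begin{equation}\label{key}
v_t=A^{-1}\varphi-\varphi,\qquad \varphi_t=\gamma(v)\Delta\varphi+\frac{\gamma'(v)}{\gamma(v)}\,v_t\,\varphi .
\end{equation}
In particular, $|v_t|\le\|\varphi\|_\infty$, and $u>0$ for $t>0$.

\begin{lemma}\label{reg}
On a fixed domain, solutions of a given mass with $u\le C$ are uniformly bounded in $C^{2+\theta,1+\theta/2}(\overline\Omega\times[t,t+1])$ for $t\ge\tau>0$ and some $\theta\in(0,1)$.
\end{lemma}
\begin{proof}
Since $v$ is bounded in $W^{2,p}$ for all $p<\infty$ and $v_t$ is bounded, $v$ is H\"older continuous. Parabolic $L^p$ theory applied to \eqref{key} makes $\varphi$, and then $v_t$, H\"older continuous. Schauder's estimates complete the proof.
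\end{proof}

By a \emph{hyperbolic set} of a smooth flow we mean a compact invariant uniformly hyperbolic set without equilibria. A \emph{horseshoe} is a hyperbolic set on which the flow is a suspension of the full shift on two symbols. It has positive entropy and infinitely many periodic orbits. We use two standard facts \cite{FH}. First, hyperbolic sets persist, up to orbit equivalence, under $C^1$-small perturbations of the vector field. Second, they are expansive: there is $\e>0$ such that two orbits in the set coincide if they stay $\e$-close after an increasing change of time.

\begin{theorem}[\cite{Wil,Shil}]\label{mich}
For some $c_*>0$, the equation $x'''+x'+c_*x=x^2$ has a horseshoe.
\end{theorem}
Indeed, the substitution $y=c_*-2x$ gives the Michelson equation $y'''+y'+y^2/2=c_*^2/2$. Wilczak \cite{Wil} proved that for certain parameter values it has orbits homoclinic to its equilibria. These are saddle-foci with a real eigenvalue $\sigma_0$ and a complex pair of real part $-\sigma_0/2$. Shilnikov's theorem \cite{Shil} gives a horseshoe near such an orbit.

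\section{Lyapunov functionals}
\begin{lemma}\label{lemF}
Assume $\mathrm{(A2)}$. Along positive solutions, $d\mathcal F/dt\le0$, with equality only when $\varphi$ is constant in space.
\end{lemma}
\begin{proof}
We have $\int vu_t=\int uv_t$ and $\chi f-f'=\chi d$. Therefore
\[
\frac{d\mathcal F}{dt}=\int_\Omega u_t\log\varphi+\int_\Omega u\Big(\chi-\frac{f'(v)}{f(v)}\Big)v_t
=-\int_\Omega\frac{|\nabla\varphi|^2}\varphi-\chi d\,\mathcal Q(\varphi),
\]
where, by \eqref{key},
\[
\mathcal Q(\varphi)=\int_\Omega\varphi\,(\varphi-A^{-1}\varphi)=\min_{z\in H^1(\Omega)}\int_\Omega\big((\varphi-z)^2+|\nabla z|^2\big)\ge0 .
\]
This settles the case $d\ge0$. If $d<0$, put $\psi=\chi|d|\varphi$, so that
\[
\chi|d|\,\frac{d\mathcal F}{dt}=\mathcal Q(\psi)-\int_\Omega\frac{|\nabla\psi|^2}\psi .
\]
Since $f(s)\ge a(e^{\chi s}-1)\ge\chi|d|s$, we have $Av=\varphi f(v)\ge\psi v$. Testing this with $\eta^2/v$ gives
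\[
\int_\Omega(\psi-1)\eta^2\le\int_\Omega|\nabla\eta|^2,\qquad\eta\in H^1(\Omega).
\]
Let $w=(\psi-1)_+$, and choose $z=\psi-w^2/(1+w)$ and $\eta=w^{3/2}/(1+w)$. Then $(\psi-z)^2=(\psi-1)\eta^2$, and so
\[
\mathcal Q(\psi)\le\int_\Omega\big(|\nabla z|^2+|\nabla\eta|^2\big)=\int_\Omega\frac{1+w(3+w)^2/4}{(1+w)^4}\,|\nabla\psi|^2 .
\]
The last fraction equals $1$ where $\psi\le1$. Where $\psi>1$ it is less than $1/\psi$, because $1+w(3+w)^2/4<(1+w)^3$. Hence it is less than $1/\psi$ wherever $\psi\neq1$, which proves the lemma.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{TH1}(i).}
Under (A1) we use the identity from \cite{AY,Jiang},
\[
\frac12\frac d{dt}\int_\Omega uv=-\int_\Omega\gamma(v)|\Delta v|^2-\int_\Omega\big(\gamma(v)+v\gamma'(v)\big)|\nabla v|^2 .
\]
Under (A2) we use Lemma \ref{lemF}. By Lemma \ref{reg}, a bounded orbit is precompact. Its $\omega$-limit set consists of positive entire solutions on which the functional is constant. Along these, either $\Delta v=0$ or $\nabla\varphi=0$, so they are steady states. \qed

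\medskip
The remaining analytic motilities satisfy (A3) or
\[
\mathrm{(A4)}:\qquad\gamma\text{ is analytic, (A1) fails, and }1,\ f,\ f',\ sf'\text{ are linearly independent.}
\]
\begin{lemma}\label{alt}
A positive analytic $\gamma$ that satisfies neither $\mathrm{(A1)}$ nor $\mathrm{(A2)}$ satisfies $\mathrm{(A3)}$ or $\mathrm{(A4)}$.
\end{lemma}
\begin{proof}
Condition (A1) reads $sf'\le f$. It holds for positive functions $f$ that are concave or non-increasing, so our $f$ is neither. If (A4) fails, then $(\alpha_0+\alpha_1s)f'=\alpha_2f+\alpha_3$ with $(\alpha_0,\alpha_1)\ne(0,0)$.

If $\alpha_1=0$, then $f$ is affine or equals $ae^{\chi s}+d$. This forces $a,\chi>0$, and positivity gives (A2), which is excluded.

If $\alpha_1\neq0$, then for large $s$ either $f=a(s+c)^k+d$ or $f=a\log(s+c)+d$. If $c\ge0$, the formula holds on $(0,\infty)$. Then $f',f''>0$, so $f$ is of the first form with $a>0$ and $k>1$. If $c<0$, analyticity at $s=-c$ makes $f$ a polynomial, necessarily of degree at least two. In both cases (A3) holds.
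\end{proof}

\section{Oscillations on networks}
A \emph{network} is a finite connected graph with volumes $m_i>0$ at its vertices and symmetric conductances $c_{ij}$, which are positive on edges and zero otherwise. Put
\[
(\cL z)_i=\frac1{m_i}\sum_jc_{ij}(z_i-z_j),\qquad\cR=(I+\cL)^{-1}.
\]
Products and functions of vectors are taken componentwise. The analogue of \eqref{P} is
\begin{equation}\label{net}
\dot u=X(u):=-\cL\varphi,\qquad\varphi=u\gamma(v),\qquad v=\cR u .
\end{equation}
The mass $\sum m_iu_i$ is conserved. Hyperbolicity always refers to the flow on a level set of the mass in the positive orthant.

\begin{proposition}\label{propnet}
Assume $\mathrm{(A0)}$ and either $\mathrm{(A3)}$ or $\mathrm{(A4)}$. Then there is a planar network for which \eqref{net} has a hyperbolic periodic orbit, and one for which it has a horseshoe. Under $\mathrm{(A3)}$, the first network can be taken to be a path with four vertices, and the orbit to be attracting.
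\end{proposition}

We will choose $s_0$ with $s_0f'(s_0)>f(s_0)$. Dividing $u$ and $v$ by $s_0$ and rescaling time, we may then assume
\[
\varphi=\frac u{F(v)},\qquad F(y)=\frac{f(s_0y)}{f(s_0)},\qquad F(1)=1 .
\]
In this section $k$ denotes $F'(1)>1$. We also set
\[
W(y)=(y-1)F'(y)-F(y)+1,\qquad g_1=(k-1)F-F'+1,\qquad g_2=k-F' .
\]

\subsection{Critical elements}
An \emph{element} is a finite set of vertices with volumes $m_i$ and mutual conductances $c_{ij}$. Each of its vertices is linked to an external \emph{hub} with conductance $b_i>0$, and to an external \emph{ground vertex} with conductance $d_i\ge0$. The data also include a conductance $c_0\ge0$ between hub and ground vertex, a ground level $\ell>0$, and positive levels $\bar v_i\neq1$. Define $\ip z{z'}=\sum m_iz_iz_i'$, $\bb=(b_i/m_i)$, and
\begin{gather*}
(\Lambda z)_i=\frac1{m_i}\Big(\sum_jc_{ij}(z_i-z_j)+(b_i+d_i)z_i\Big),\\
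L=I+\Lambda-F'(\bar v),\qquad\cM=F(\bar v)(I+\Lambda^{-1}),\qquad e=\Lambda^{-1}\bb .
\end{gather*}
The operators $\Lambda$ and $L$ are symmetric. We call the element \emph{critical} if the following hold.
\begin{itemize}
\item[(E1)] $b_i(\bar v_i-1)+\sum_jc_{ij}(\bar v_i-\bar v_j)+d_i(\bar v_i-\ell)=m_i(F(\bar v_i)-\bar v_i)$ for all $i$.
\item[(E2)] $\ker L$ is spanned by one vector $h$, $q:=\frac12\ip{F''(\bar v)h^2}h\ne0$, and $\ip{\cM z}z>0$ for $z\ne0$.
\item[(E3)] If the $c_{ij}$ and $d_i$ are multiplied by $1+\eta$ and the $b_i$ are redefined by (E1), then $\partial_\eta\ip{Lh}h\ne0$ at $\eta=0$. We call this operation \emph{detuning}.
\item[(E4)] The numbers $a_1=\ip{g_1(\bar v)e}h$, $a_2=\ip{g_2(\bar v)e}h$, $G=\ip{\cM h}h$ and $c=c_0+\ip\bb{1-e}$ satisfy $0<(k-1)^2cG<-a_1a_2$.
\end{itemize}
A \emph{ground} for the element is a network with an equilibrium, hyperbolic on its mass level, at which $\varphi\equiv1$ and $v=\ell$ at a distinguished vertex.

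\begin{lemma}\label{el1}
Under $\mathrm{(A3)}$ and for large $s_0$, there is a critical element with one vertex and $c_0=0$. It has a ground with two vertices whose equilibrium is attracting.
\end{lemma}
\begin{proof}
By (A3), $F$ tends in $C^2_{\rm loc}((0,\infty))$ to a power with exponent greater than one as $s_0\to\infty$. The construction below involves explicit formulas and finitely many strict inequalities, so it suffices to verify the latter for $F(y)=y^k$.

Take $m_1=h=1$, $\bar v=2$, a small $d_1>0$, and
\[
b_1=F'(2)-1-d_1,\qquad\ell=1+W(2)/d_1 .
\]
Here $W(2)>0$ by strict convexity. Then (E1) and (E2) hold, and the derivative in (E3) equals $W(2)$. As $d_1\to0$, the number $G$ stays fixed, $e=b_1/(b_1+d_1)\to1$, and $c=d_1e\to0$. Since $g_1(2)=W(2)>0$ and $g_2(2)<0$, (E4) holds for small $d_1$.

For the ground, take two vertices with levels $\ell_+=\ell$ and $\ell_-\in(0,1)$, volumes $m_\pm=1/|F(\ell_\pm)-\ell_\pm|$, and conductance $1/(\ell_+-\ell_-)$. Then $v=(\ell_+,\ell_-)$, $u=F(v)$ is an equilibrium. Let $\mu$ be the nonzero eigenvalue of $\cL$. The eigenvalue of the linearization on the mass level is
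\[
-\frac1{(\ell_+-\ell_-)(1+\mu)}\sum_\pm\frac{1+\mu-F'(\ell_\pm)}{m_\pm F(\ell_\pm)} .
\]
As $\ell_-\to0$, the term with the plus sign stays bounded, while the other one equals $(1+\mu-k\ell_-^{k-1})(\ell_-^{1-k}-1)$ and tends to $+\infty$. So the eigenvalue is negative for small $\ell_-$.
\end{proof}

\begin{lemma}\label{el2}
Under $\mathrm{(A4)}$ and for a suitable $s_0$, there is a critical element which is a path with three vertices, with $d_i=0$ and $\ell=1$. A single vertex with $u=1$ is a ground for it.
\end{lemma}
\begin{proof}
Choose $s_0$ such that $k>1$ and $F''(1)\ne0$. Let $I_\e$ be the set of $x$ that have the sign of $F''(1)$ and satisfy $|x|<\e$. For small $\e$ and $x\in I_\e$, the number $W(1+x)$ is $O(x^2)$ and has that same sign.

By (A4), the functions $W,g_1,g_2$ are linearly independent on $1+I_\e$. So there are three points $\bar v_i=1+x_i$, $x_i\in I_\e$, at which their values form an invertible matrix. Label them so that $|x_2|$ is largest, and put $W_i=W(\bar v_i)$. We can choose nonzero numbers $\mu_1,\mu_2,\mu_3$ with
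\begin{equation}\label{mu}
\sum\mu_iW_i=0,\qquad\Big(\sum\mu_ig_1(\bar v_i)\Big)\Big(\sum\mu_ig_2(\bar v_i)\Big)<0 .
\end{equation}
Take $h_i$ with the sign of $\mu_i$, and set $m_i=\mu_i/h_i$. Fix $h_1,h_3$ such that $\sum_{i=1,3}\mu_iF''(\bar v_i)h_i^2\ne0$, and let $|h_2|$ be small. Then $q\ne0$. Put $c_{13}=0$ and
\[
c_{i2}=\frac{\mu_iW_i}{x_2h_i-x_ih_2},\qquad i=1,3,
\]
and define $b_i$ by (E1).

As $h_2\to0$ we have $c_{i2}/m_i\to W_i/x_2>0$ and $c_{i2}/m_2\to0$. Since $|x_i-x_2|\le|x_2|$, it follows that $b_i/m_i=k-1+O(\e)>0$ and $\Lambda=(k-1)I+O(\e)$ in operator norm. Hence $\cM=\frac k{k-1}I+O(\e)$ is positive.

Condition (E1) says that $\Lambda x=F(\bar v)-\bar v$, that is, $(Lx)_i=-W_i$. Consequently
\begin{equation}\label{wr}
m_ix_i(Lh)_i=\sum_jc_{ij}(x_jh_i-x_ih_j)-\mu_iW_i .
\end{equation}
The right side vanishes for $i=1,3$ by the choice of $c_{i2}$. It vanishes for $i=2$ because its sum over $i$ is zero by \eqref{mu}. Thus $Lh=0$. The kernel is one-dimensional, since $L$ is tridiagonal with nonzero off-diagonal entries. This proves (E2).

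Identity \eqref{wr} remains valid after detuning. Multiplying it by $h_i/x_i$ and summing, we get
\[
\partial_\eta\ip{Lh}h=\sum_{i=1,3}c_{i2}\frac{(x_2h_i-x_ih_2)^2}{x_ix_2}>0,
\]
which is (E3). Finally, $e=1$ and $c=c_0$, and $a_1,a_2$ are the two factors in \eqref{mu}. So (E4) holds for small $c_0>0$.
\end{proof}

\subsection{The reduced system}
Given a critical element, put $B=\ip\bb h$ and
\[
\alpha=(k-1)c,\qquad\beta=-\frac{a_1a_2}{(k-1)G},\qquad\kappa=\frac{B^2}{(k-1)G}.
\]
Then $\beta>\alpha>0$ and $\kappa\ge0$. For $r\in\{1,2\}$, real numbers $H_j$, and positive weights $\omega_j$ of sum one, consider
\begin{equation}\label{red}
\xi_j'=-H_j\xi_j+\xi_j^2-\kappa Z+Q\quad(1\le j\le r),\qquad Q'=\alpha Q-\beta Z',\qquad Z=\sum_j\omega_j\xi_j .
\end{equation}

\begin{lemma}\label{lemred}
Every hyperbolic set of \eqref{red} is orbit equivalent to a hyperbolic set of \eqref{net} on a network made of a ground, a hub and $r$ copies of the element. In the situation of Lemma \ref{el1}, attracting periodic orbits remain attracting.
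\end{lemma}
\begin{proof}
\emph{Step 1: an exact steady state.} For the moment freeze the ground vertex at $v=\ell$, $\varphi=1$. Let $\nu>0$ be small. Give the hub volume $1$, and link it to the ground vertex with conductance $\nu c_0$. Detune the $j$-th copy by $\eta=\nu\eta_j$, and define its $b_i$ by (E1) with $\bar v_i-y$ in place of $\bar v_i-1$. Then multiply all its volumes and conductances by $\nu\omega_j$.

The state with $v=\bar v$ on each copy, $v=y$ at the hub and $\varphi\equiv1$ is steady provided that the hub equation holds. This equation reads
\[
F(y)-y=\nu c_0(y-\ell)-\nu\sum_j\omega_j\sum_i\big[m_i(F(\bar v_i)-\bar v_i)-(1+\nu\eta_j)d_i(\bar v_i-\ell)\big].
\]
Since $k\ne1$, it has a smooth solution $y=1+\nu y_1+O(\nu^2)$, with $y_1$ independent of the $\eta_j$. The operator $L$ of the $j$-th copy becomes $L+\nu L_j+O(\nu^2)$. By (E3), we can choose $\eta_j$ so that $\ip{L_jh}h=GH_j$.

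\emph{Step 2: the slow flow.} Let $E=\{z:\ip{\cM z}h=0\}$. This is the range of $\cM^{-1}L$, and it is a complement of $h$. On the $j$-th copy and at the hub, write
\[
v^j=\bar v+\nu\xi_jh+\nu^2\zeta^j\ \ (\zeta^j\in E),\qquad v_{\rm hub}=y+\nu^2Y,\qquad\varphi^j=1+\nu^2\psi^j,\qquad\varphi_{\rm hub}=1+\nu^2P .
\]
Below, $O(\nu)$ denotes $\nu$ times a smooth function of $(\xi,Y,\zeta,\nu)$, and $F,F',F''$ are evaluated at $\bar v$. Expanding $\varphi=(v+\cL v)/F(v)$ gives
\begin{align}
F\psi^j&=L\zeta^j+\xi_jL_jh-\tfrac12F''\xi_j^2h^2-\bb Y+O(\nu),\label{psi}\\
P&=-(k-1)Y-BZ+O(\nu).\label{PP}
\end{align}
Put $w^j=\nu^{-2}\dot v^j=\nu^{-1}\dot\xi_jh+\dot\zeta^j$. The equations $(I+\cL)\dot v=-\cL\varphi$ on the copies and at the hub become
\begin{align}
(I+\Lambda^{-1})w^j&=eP-\psi^j+O(\nu),\label{w}\\
\nu^{-1}\dot Y&=\sum_j\omega_j\ip\bb{w^j+\psi^j-P}-c_0P+O(\nu)=-cP-\sum_j\omega_j\ip e{w^j}+O(\nu),\label{Y}
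\end{align}
where the last equality uses \eqref{w}. Multiply \eqref{w} by $F$ and insert \eqref{psi}. Pairing with $h$ yields
\begin{equation}\label{xi}
G\nu^{-1}\dot\xi_j=-GH_j\xi_j+q\xi_j^2+BY+\ip{Fe}hP+O(\nu).
\end{equation}
The component in $E$ has the form $\dot\zeta^j=-\cM^{-1}L\zeta^j+g_j^*(\xi,Y)+O(\nu)$ with a smooth function $g_j^*$.

The operator $\cM^{-1}L$ is injective on $E$. If $Lz=\sigma\cM z$ with $z\neq0$ and $\sigma\ne0$ purely imaginary, then $\sigma\ip{\cM z}{\bar z}$ is real. Hence $\operatorname{Re}\ip{\cM z}{\bar z}=0$, contrary to (E2). So the fast system for $\zeta$ is hyperbolic. By Fenichel's theorem \cite{Fen}, over any compact set of $(\xi,Y)$ there is a normally hyperbolic slow manifold for small $\nu$. In the time $\nu t$, its vector field converges in $C^1$ to the one given by \eqref{xi} and \eqref{Y} with $w^j=\xi_j'h$ and without the remainders.

Now $B=\ip e{\Lambda h}=\ip{(F'-1)e}h$. Hence $a_1=(k-1)\ip{Fe}h-B$ and $a_2=(k-1)\ip eh-B$. Eliminating $Y$ by \eqref{PP}, we find the limit system
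\[
G\xi_j'=-GH_j\xi_j+q\xi_j^2+\frac{a_1P-B^2Z}{k-1},\qquad P'=(k-1)cP+a_2Z' .
\]
In the variables $q\xi_j/G$ and $Q=qa_1P/((k-1)G^2)$, this is \eqref{red}. So the hyperbolic set persists for a small $\nu$, which we now fix. For a one-vertex element, $E=\{0\}$ and there are no fast directions.

\emph{Step 3: releasing the ground.} Attach the whole ground, with its volumes and internal conductances divided by a small $\e$. As $\e\to0$, the vector field on the appropriate mass level converges in $C^1$ to a skew product. Its base is the ground on its own mass level, and the fiber over the equilibrium of the ground is the frozen system. The hyperbolic set is hyperbolic for the skew product, so it persists for small $\e$. If both the periodic orbit and the equilibrium of the ground are attracting, so is the resulting orbit.
\end{proof}

\subsection{Dynamics of the reduced system}
\begin{lemma}\label{lemdyn}
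Let $\beta>\alpha>0$ and $\kappa\ge0$. For suitable $H_j$ and $\omega_j$, system \eqref{red} has an attracting hyperbolic periodic orbit if $r=1$, and a horseshoe if $r=2$.
\end{lemma}
\begin{proof}
Let $r=1$ and $H=H_1+\kappa$. Eliminating $Q$ gives
\[
\xi''+(H+\beta-\alpha)\xi'-\alpha H\xi=2\xi\xi'-\alpha\xi^2 .
\]
At $H=\alpha-\beta$, the eigenvalues cross the imaginary axis transversally at $\pm i\omega$, where $\omega^2=\alpha(\beta-\alpha)$. For $\xi''+\omega^2\xi=a\xi^2+b\xi\xi'$ and $\xi=z+\bar z+\dots$, the cubic coefficient of the normal form is $(2a+i\omega b)(5a-i\omega b)/(6i\omega^3)$, whose real part is $ab/(2\omega^2)$. Here $ab=-2\alpha<0$, so the Hopf bifurcation is supercritical.

Let $r=2$, and use the scalar product $(\xi,\xi')=\sum\omega_j\xi_j\xi_j'$. Write $\xi=Z\mathbf 1+D\mathbf n$, where $\mathbf n$ is a unit vector orthogonal to $\mathbf 1=(1,1)$. The linear part of \eqref{red} is
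\[
Z'=-h_1Z-gD+Q,\qquad D'=-gZ-h_2D,\qquad Q'=\alpha Q-\beta Z',
\]
where $\left(\begin{smallmatrix}h_1-\kappa&g\\g&h_2\end{smallmatrix}\right)$ is the matrix of $\operatorname{diag}(H_1,H_2)$ in the basis $\mathbf 1,\mathbf n$. By the spectral theorem, every triple $(h_1,h_2,g)$ with $g\ne0$ occurs, and $H_j,\omega_j$ depend smoothly on it. With $S=h_1+h_2$ and $\Pi=h_1h_2-g^2$, the characteristic polynomial is
\[
\sigma^3+p_2\sigma^2+p_1\sigma+p_0=\sigma^3+(S-\alpha+\beta)\sigma^2+(\Pi-\alpha S+\beta h_2)\sigma-\alpha\Pi .
\]
The map $(S,\Pi,h_2)\mapsto(p_2,p_1,p_0)$ is an affine bijection. The value $p=0$ corresponds to
\[
S=\alpha-\beta<0,\qquad h_2=\alpha S/\beta<0,\qquad h_1=(1-\alpha/\beta)S<0,\qquad g^2=h_1h_2>0 .
\]
So all small $p$ are attained.

At $p=0$, the kernel is spanned by $(\xi,Q)=(\xi^0,0)$, where $\xi^0=\mathbf 1+D_0\mathbf n$ and $D_0=-g/h_2$. Thus there is a single Jordan block. The linear form $\lambda=(\xi,\xi^0)-(Q+\beta Z)/\alpha$ satisfies $\lambda'=(\xi^2,\xi^0)$ along \eqref{red}. From $H_j=h_1-\kappa+gn_j$ we get $g\sum\omega_jn_j^3=h_2-h_1+\kappa$. Together with $D_0^2=h_1/h_2$, this gives
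\begin{equation}\label{quad}
\big((\xi^0)^2,\xi^0\big)=1+3D_0^2+D_0^3\sum\omega_jn_j^3=(1+D_0^2)^2-\kappa D_0^2/h_2>0 .
\end{equation}
For small $p$, a linear change of variables depending smoothly on $p$ brings the system to the form
\[
x_1'=x_2+O(|x|^2),\qquad x_2'=x_3+O(|x|^2),\qquad x_3'=-p_0x_1-p_1x_2-p_2x_3+O(|x|^2).
\]
At $p=0$, the kernel is the $x_1$-axis and $\lambda$ is a nonzero multiple of $x_3$. So by \eqref{quad}, the coefficient of $x_1^2$ in the last equation is nonzero, and we scale it to $1$. Take $(p_2,p_1,p_0)=(0,\e^2,c_*\e^3)$ and $x_i=\e^{i+2}X_i$, and use the time $\e t$. As $\e\to0$, the system converges in $C^1_{\rm loc}$ to $X_1'''+X_1'+c_*X_1=X_1^2$. The horseshoe of Theorem \ref{mich} persists for small $\e$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{propnet}.}
Combine Lemmas \ref{el1}--\ref{lemdyn}. Under (A3), the graph is a path with four vertices if $r=1$, and a $4$-cycle with a pendant edge if $r=2$. Under (A4), it consists of $r$ paths and a single vertex, all joined to the hub. These graphs are planar. \qed

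\section{Proof of Theorems \ref{TH1} and \ref{TH2}}
Fix a planar network with $N$ vertices, and a hyperbolic set $\cS$ of \eqref{net} on the mass level $M$. Multiplying all volumes and conductances by a common factor, we assume $\sum m_i=1$. The norm $|\cdot|$ on $\R^N$ is the Euclidean norm with weights $m_i$.

\subsection{Construction of the domains}
Choose disjoint bounded domains $D_i\subset\R^n$ with $|D_i|=m_i$ and the following properties. The closures of $D_i$ and $D_j$ meet only if $c_{ij}>0$, and then at one point. In a ball $B_r$ around that point, and in suitable Cartesian coordinates $y=(y',y_n)$, the union $D_i\cup D_j$ is the double cone $\{|y'|<|y_n|\}$. These balls are disjoint and meet no other chamber, and the boundaries are smooth elsewhere. Such chambers are obtained by thickening an embedding of the graph, pinching each edge, adjusting the size of a ball around each vertex, and dilating. For a path, they can be solids of revolution on a common axis.

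Let $\varpi$ be smooth, even, convex and positive, with $\varpi(t)=|t|$ for $|t|\ge1$. We replace each double cone by a neck
\[
\mathcal N_\e=\{y\in B_r:|y'|<\e\varpi(y_n/\e)\}.
\]
Let $\mathcal C(\e)$ be the least Dirichlet integral over $\mathcal N_\e$ among functions equal to $0$ and $1$ on its two spherical ends. This function is positive and continuous. It tends to $0$ with $\e$, because points have zero capacity for $n\ge2$. So for small $\delta>0$ we can choose $\e_{ij}$ with $\mathcal C(\e_{ij})=\delta^2c_{ij}$, and $\e_{ij}\to0$ as $\delta\to0$. Let $D^\delta$ be the resulting smooth domain, and set
\[
\Omega=\delta D^\delta .
\]
Cutting each neck at $y_n=0$ divides $\Omega$ into parts $\Omega_i$. From now on, integrals and norms $\|\cdot\|_p$ over $\Omega$ refer to the measure $\delta^{-n}dx$. Constants $C$ do not depend on $\delta$, and $o(1)$ refers to $\delta\to0$. Define
\[
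Jp=\sum_ip_i\mathbf 1_{\Omega_i},\qquad(J^*z)_i=\frac1{m_i}\int_{\Omega_i}z .
\]
Then $J^*J\to I$ and $J^*(z\,Jp)=p\,J^*z$.

\begin{lemma}\label{moser}
Let $C_0^{-1}\le\rho\le C_0$ and $|\rho_s|\le1$ on $D^\delta\times(0,1)$. If $z\ge0$ is a bounded weak subsolution of $\rho z_s=\Delta z+z$ with the Neumann condition, then $\|z(1)\|_\infty\le C\sup_s\|z(s)\|_1$, where $C$ depends on $C_0$ but not on $\delta$.
\end{lemma}
\begin{proof}
Take a point $y$ of a neck with $y_n\ge0$, and a direction $\zeta$ with $\zeta_n>|\zeta'|$ and $\zeta'\cdot y'\le-\frac12|\zeta'||y'|$. Then $|y'+t\zeta'|\le\max(|y'|,t|\zeta'|)$, so the ray from $y$ in the direction $\zeta$ stays in the neck as long as it stays in $B_r$. Hence the $D^\delta$ satisfy an interior cone condition with a fixed cone. The Sobolev inequality therefore holds on them with a uniform constant \cite[Theorem 4.12]{AF}. For $p\ge2$ we have
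\[
\frac d{ds}\int\rho z^p+2\int|\nabla z^{p/2}|^2\le(p+1)\int z^p,
\]
and Moser's iteration, with cut-off functions depending on time only, gives the claim.
\end{proof}

\begin{lemma}\label{res}
$\|A^{-1}-J\cR J^*\|_{L^2\to L^2}\to0$ as $\delta\to0$.
\end{lemma}
\begin{proof}
We work on $D^\delta$, where the Dirichlet form is $\mathcal E_\delta(g)=\delta^{-2}\int|\nabla g|^2$. Let $\mathcal E(p)=\sum_{i<j}c_{ij}(p_i-p_j)^2$.

Suppose that $\mathcal E_\delta(g_\delta)+\|g_\delta\|_2^2$ is bounded. By Poincar\'e's inequality, along a subsequence $g_\delta$ converges in $H^1(D_i)$ to a constant $p_i$. By the uniform Sobolev inequality, $\|g_\delta-Jp\|_2\to0$.

We claim that $\liminf\mathcal E_\delta(g_\delta)\ge\mathcal E(p)$. Fix $K\in\mathbb N$ and a neck. On each of its sides, one of the $K$ outermost dyadic shells carries at most $1/K$ of the Dirichlet integral over the neck. Using a cut-off function on this shell, replace $g_\delta$ outside the shell by its mean over the shell. By the scale invariant Poincar\'e inequality, the Dirichlet integral grows by a factor of at most $1+C/K$. The two means tend to $p_i$ and $p_j$. Hence
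\[
(1+C/K)\int_{\mathcal N_{\e_{ij}}}|\nabla g_\delta|^2\ge\delta^2c_{ij}\big((p_i-p_j)^2+o(1)\big),
\]
and the claim follows on letting $K\to\infty$.

Conversely, given $p$, interpolate the values $p_i$ across the necks by the minimizers defining $\mathcal C$. This gives $g_\delta$ with $\mathcal E_\delta(g_\delta)=\mathcal E(p)$ and $\|g_\delta-Jp\|_2\to0$.

Now let $\|z_\delta\|_2\le1$ and, along a subsequence, $J^*z_\delta\to z$. The function $A^{-1}z_\delta$ minimizes $\mathcal E_\delta(g)+\int(g^2-2z_\delta g)$. By the three facts above, it converges to the minimizer $\cR z$ of $\mathcal E(p)+\sum m_i(p_i^2-2z_ip_i)$, in the sense that $\|A^{-1}z_\delta-J\cR z\|_2\to0$. This proves the lemma.
\end{proof}

\subsection{Uniform estimates}
Let $\cU$ be a compact neighborhood of $\cS$ in the positive orthant. Choose $s_1,s_2>0$ with $2s_1\le p_i\le s_2/2$ for $p\in\cU$. Let $\tg$ be smooth and positive on $\R$, equal to $\gamma$ on $[s_1,s_2]$, and constant outside a bounded interval. We consider \eqref{P} and \eqref{net} with $\tg$ in place of $\gamma$, and denote the flow of $X$ by $\Phi_t$. Put
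\[
\cK_R=\Big\{z\in L^\infty(\Omega):0\le z\le R,\ \int z=M\Big\},\qquad\|z\|_*^2=\int zA^{-1}z .
\]
Note that $\|A^{-1}z\|_2\le\|z\|_*$. The set $\cK_R$ is convex and compact for $\|\cdot\|_*$, which induces on it the weak topology of $L^2$.

\begin{lemma}\label{est}
There are $R\ge s_2$ and $R'$ such that, for small $\delta$, solutions with continuous data in $\cK_{2R}$ have the following properties, uniformly in the data.
\begin{itemize}
\item[(a)] $u\le R'$ for all $t\ge0$, and $u(t)\in\cK_R$ for $t\ge\delta^2$.
\item[(b)] The difference $U$ of two solutions satisfies $\|U(t)\|_*^2+\int_0^t\|U\|_2^2\le Ce^{Ct}\|U(0)\|_*^2$.
\item[(c)] The vector $\hat p=\cR^{-1}J^*v$ satisfies, uniformly in $t$,
\[
\hat p=J^*u+o(1),\qquad\|v-J\cR\hat p\|_2=o(1),\qquad\hat p'=X(\hat p)+o(1).
\]
In particular, $J^*u(t)=\Phi_t(J^*u_0)+o(1)$ on bounded time intervals.
\item[(d)] $s_1\le v\le s_2$ at every time at which $J^*u\in\cU$.
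\end{itemize}
\end{lemma}
\begin{proof}
(a) By \eqref{key} and the maximum principle, for any given $R$ the norm $\|\varphi\|_\infty$ at most doubles during a time $t_R>0$ independent of $\delta$. Let $2\delta^2\le t_R$ and $\rho=1/\tg(v)$. In the variables $y=x/\delta$ and $s=t/\delta^2$ we have $\rho\varphi_s=\Delta\varphi-\rho_s\varphi$, with $|\rho_s|\le1$ for small $\delta$. Lemma \ref{moser} gives $\|u(t)\|_\infty\le C_1M$ for $\delta^2\le t\le2\delta^2$, where $C_1$ does not depend on $R$. Take $R=\max(C_1M,s_2)$ and iterate.

(b) Let $U=u-\tilde u$ and $V=A^{-1}U$. The difference of the two functions $\varphi$ is
\begin{equation}\label{diff}
\psi=\tg(v)U+bV,\qquad b=\tilde u\int_0^1\tg'(\tilde v+\tau V)\,d\tau,\qquad|b|\le C .
\end{equation}
Therefore $\frac12\frac d{dt}\|U\|_*^2=\int\psi(V-U)\le-C^{-1}\|U\|_2^2+C\|U\|_*^2$.

(c) The first two relations follow from (a) and Lemma \ref{res}. They imply $J^*\varphi=\hat p\,\tg(\cR\hat p)+o(1)$. By \eqref{key} and Lemma \ref{res},
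\[
\hat p'=\cR^{-1}J^*(A^{-1}\varphi-\varphi)=-\cL J^*\varphi+o(1)=X(\hat p)+o(1).
\]
The last assertion follows from Gronwall's lemma.

(d) If $J^*u\in\cU$, the components of $\cR J^*u$ lie in $[2s_1,s_2/2]$ by the discrete maximum principle. In the variable $y$ we have $|\Delta v|\le\delta^2R'$. So $(v-s_2/2)_++\delta^2R'$ and $(2s_1-v)_++\delta^2R'$ are stationary subsolutions in the sense of Lemma \ref{moser}. They are $o(1)$ in $L^1$ by (c), hence in $L^\infty$.
\end{proof}

By (b), the solution operators $S(t)$ extend by density to all of $\cK_{2R}$. By Lemma \ref{reg}, the extended solutions are classical for $t>0$, and Lemma \ref{est} holds for them. The map $(t,z)\mapsto S(t)z$ is continuous for $\|\cdot\|_*$, by (b) and the bound on $v_t$.

\subsection{Periodic and chaotic solutions}
\begin{lemma}\label{shadow}
Let $T\ge1$, let $\eta>0$ be small, and let $\delta$ be small depending on $T$ and $\eta$. Take an orbit $p(\cdot)$ in $\cS$ and times $(l_j)_{j\in\mathbb Z}$ with $T_j:=l_{j+1}-l_j\in[T,2T]$. Then the original problem \eqref{P} has a positive entire solution $u$ with values in $\cK_R$, and there are times $t_j$, such that
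\[
|t_{j+1}-t_j-T_j|\le\eta,\qquad|J^*u(t)-p(\vartheta(t))|\le C_T\eta\quad(t\in\R).
\]
Here $\vartheta$ is the piecewise linear function with $\vartheta(t_j)=l_j$. If the sequence $(p(l_j),T_j)$ is periodic, $u$ can be chosen periodic.
\end{lemma}
\begin{proof}
Let $x_j=p(l_j)$, and let $\mathcal T$ be the tangent space of the mass level. For a bounded sequence $(r_j)$ in $\mathcal T$, consider
\begin{equation}\label{lin}
y_{j+1}=D\Phi_{T_j}(x_j)y_j+\tau_jX(x_{j+1})+r_j .
\end{equation}
Split $r_j$ according to the hyperbolic splitting at $x_{j+1}$. Choose $\tau_j$ to cancel the flow component, and sum the stable components forward and the unstable ones backward. This defines a linear solution operator $(y,\tau)=\mathcal G(r)$, whose norm on $\ell^\infty$ is bounded independently of the orbit. It is given by geometrically convergent series. Hence it is continuous for the product topology on bounded sets, and it preserves periodicity when $(x_j,T_j)$ is periodic.

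Let $\mathcal B$ be the set of sequences $(y_j,\tau_j,z_j)\in\mathcal T\times\R\times\cK_R$ with
\[
|y_j|\le\eta,\qquad|\tau_j|\le\eta,\qquad|J^*z_j-x_j|\le C_2\eta,
\]
where $C_2$ is chosen below. This set is nonempty, convex and compact in the product topology. For an element of $\mathcal B$, define
\begin{gather*}
u_j=z_j\,J\Big(\frac{x_j+y_j}{J^*z_j}\Big),\qquad\tilde z_{j+1}=S(T_j+\tau_j)u_j,\\
r_j=J^*\tilde z_{j+1}-x_{j+1}-D\Phi_{T_j}(x_j)y_j-\tau_jX(x_{j+1}).
\end{gather*}
Then $J^*u_j=x_j+y_j$, and $u_j\in\cK_{2R}$ for small $\eta$. By Lemma \ref{est}, $\tilde z_{j+1}\in\cK_R$ and
\[
J^*\tilde z_{j+1}=\Phi_{T_j+\tau_j}(x_j+y_j)+o(1).
\]
So $|r_j|\le C_T\eta^2+o(1)$ and $|J^*\tilde z_{j+1}-x_{j+1}|\le C_T\eta+o(1)$, with $C_T$ independent of $C_2$. Take $C_2=2C_T$, then $\eta$ small, then $\delta$ small. Then $(y,\tau,z)\mapsto(\mathcal G(r),\tilde z)$ maps $\mathcal B$ continuously into itself.

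By the Schauder--Tychonoff theorem, this map has a fixed point. In the periodic case we apply the theorem to the periodic sequences in $\mathcal B$. At a fixed point, \eqref{lin} gives $J^*z_j=x_j+y_j$. Hence $u_j=z_j$ and $z_{j+1}=S(T_j+\tau_j)z_j$, and the pieces join to form an entire solution. The estimate on $J^*u$ follows from Lemma \ref{est}(c). In particular $J^*u(t)\in\cU$ for all $t$. By Lemma \ref{est}(d), $u$ solves \eqref{P} with the original motility $\gamma$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{TH1}(ii) and of the first assertion of Theorem \ref{TH2}.}
By Lemma \ref{alt}, Proposition \ref{propnet} applies. If $\cS$ is the periodic orbit given there, Lemma \ref{shadow} already yields a periodic solution of \eqref{P}, which is non-stationary for small $\eta$.

Now let $\cS$ be the horseshoe, and let $\mathsf h>0$ be its entropy. Fix $T\ge1$ with $e^{\mathsf hT/2}>4$. Each periodic orbit in $\cS$ yields a periodic solution, if we choose a constant step $T_j\in[T,2T]$ commensurable with its period. For small $\eta$, these solutions are non-stationary. By expansivity, different orbits yield solutions that do not differ by a time shift.

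Let $\mathcal A$ be the set of values of all entire solutions in $\cK_R$ for which $J^*u$ stays in $\cU$. It is invariant, and it is compact in $C(\overline\Omega)$ by Lemma \ref{reg}. There is $\e_0>0$ such that, for infinitely many $K$, the horseshoe contains at least $e^{\mathsf hKT/2}$ orbits that are $\e_0$-separated on $[0,KT]$. Apply Lemma \ref{shadow} to them with $l_j=jT$ and $t_0=0$.

Each increment of the integers $\lfloor t_j/\eta\rfloor$ takes one of at most four values. So at least $(e^{\mathsf hT/2}/4)^K$ of these solutions have the same $\lfloor t_j/\eta\rfloor$ for $0\le j\le K$. Their time changes $\vartheta$ differ by $O(\eta)$ on $[0,K(T+\eta)]\cap[0,t_K]$. If $\eta$ is small, their averages $J^*u$ are therefore $\e_0/2$-separated on $[0,K(T+1)]$. Hence the entropy on $\mathcal A$ is positive. \qed

\subsection{Orbital stability}
\noindent\textbf{Proof of Theorem \ref{TH2}. Stability.}
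Take the path of Proposition \ref{propnet}, with its attracting periodic orbit $\cS$. Then $\Omega$ is a solid of revolution diffeomorphic to a ball. Letting $\eta\to0$ slowly with $\delta$ in Lemma \ref{shadow}, we obtain a non-stationary periodic solution $u^*$ with $\sup_t\operatorname{dist}(J^*u^*(t),\cS)=o(1)$.

Let $u_0\in\cK_{2R}$, and let $\varrho$ be its distance from $\Gamma$ in $\|\cdot\|_*$. After a time shift, $\varrho=\|u_0-u^*(0)\|_*$. We claim that there is $T\ge1$ such that, if $\delta$ and $\varrho$ are small,
\begin{equation}\label{contr}
\operatorname{dist}_*(u(t_1),\Gamma)\le\varrho/2\quad\text{for some }t_1\in[T,T+1].
\end{equation}
Below, $o(1)$ refers to $\delta+\varrho\to0$ with $T$ fixed, and $C$ does not depend on $T$.

By Lemmas \ref{res} and \ref{est}(c), both $J^*u$ and $J^*u^*$ equal $p(t)+o(1)$ on $[0,T+1]$, for a solution $p$ lying on $\cS$. Both $v$ and $v^*$ equal $J\cR p+o(1)$ in $L^2$. Put $U=u-u^*$, $V=A^{-1}U$ and $y=\cR^{-1}J^*V\in\mathcal T$. Lemma \ref{res} gives
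\[
|J^*U-y|+\|V-J\cR y\|_2=o(1)\|U\|_2 .
\]
In \eqref{diff} we have $J^*b=p\,\tg'(\cR p)+o(1)$. Hence
\[
J^*\psi=\tg(\cR p)\,y+p\,\tg'(\cR p)\,\cR y+o(1)\|U\|_2 .
\]
Since $V_t=A^{-1}\psi-\psi$, it follows that
\[
y'=DX(p)y+o(1)\|U\|_2,\qquad|y(0)|\le C\varrho .
\]
By Floquet theory and Lemma \ref{est}(b), there are $\mu_0>0$, depending only on $\cS$, and $\tau\in\R$ with $|\tau|\le C\varrho$ such that
\begin{equation}\label{floq}
|y(t)-\tau X(p(t))|\le\big(Ce^{-\mu_0T}+o(1)\big)\varrho,\qquad T\le t\le T+1 .
\end{equation}

Next consider $\tilde U=u^*(\cdot+\tau)-u^*$, and let $m=\sup_t\|\tilde U(t)\|_*$. By Lemma \ref{est}(b), each interval $[t-1,t]$ contains a time $t'$ with $\|\tilde U(t')\|_2\le Cm$. Since $v_t^*$ is bounded,
\[
\|\tilde U(t)\|_*^2\le C\|\tilde U(t')\|_*^2\le C\|\tilde U(t')\|_2\|A^{-1}\tilde U(t')\|_2\le Cm|\tau| .
\]
Thus $m\le C\varrho$. Moreover, Lemma \ref{est}(c) shows that $\tilde y=\cR^{-1}J^*A^{-1}\tilde U$ equals $\tau\big(X(p)+o(1)\big)$ on $[0,T+1]$.

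Let $\Theta=U-\tilde U=u-u^*(\cdot+\tau)$. By Lemma \ref{est}(b), there is $t_1\in[T,T+1]$ with $\|\Theta(t_1)\|_2\le C_T\varrho$. At this time, Lemma \ref{res} and \eqref{floq} give
\[
\|\Theta\|_*\le|J^*\Theta|+o(1)\|\Theta\|_2\le|y-\tilde y|+o(1)\varrho\le\big(Ce^{-\mu_0T}+o(1)\big)\varrho .
\]
Choosing $T$ large, and then $\delta$ and $\varrho$ small, proves \eqref{contr}.

Now fix $\delta$. Since $u(t_1)\in\cK_R$, we can iterate \eqref{contr}. Together with Lemma \ref{est}(b), this gives $\operatorname{dist}_*(u(t),\Gamma)\le Ce^{-\mu_1t}\varrho$ for some $\mu_1>0$. For small $\varrho$, the vector $J^*u$ therefore stays in $\cU$, so $u$ solves \eqref{P} with the original $\gamma$. Data of the same mass that are close to $\Gamma$ in $L^\infty$ belong to $\cK_{2R}$ and have small $\varrho$. Finally, interpolation between $\|\cdot\|_*$ and the $C^2$ bound of Lemma \ref{reg} gives the stated estimate in $L^\infty(\Omega)$. \qed

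\end{document}
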